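\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sym}[1]{\mathrm{Sym}_{#1}}
\newcommand{\Orth}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\defi}[1]{\textsl{#1}}

\begin{document}
\begin{frontmatter}

\title{Super Patterns of Orthogonal Matrices by Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curtis and Shader showed that, for a row orthogonal matrix, the strong inner product property is a transversality condition which forces every super pattern to allow orthogonality. A short, self-contained proof of this theorem is given. The required orthogonal matrix is found as a minimizer of an explicit function. No implicit or inverse function theorem, perturbation theorem for manifolds, or dimension count is used. A change of weight in the same function yields their matrix liberation theorem.
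\end{abstract}

\end{frontmatter}

\section{Introduction}
The question of which sign patterns belong to orthogonal matrices goes back to Fiedler \cite{Fiedler}. One way to find such patterns, used for instance by Waters \cite{Waters}, is to move some zero entries of an orthogonal matrix away from zero and then correct the other entries. Curtis and Shader \cite{CS} found a linear condition, the strong inner product property (SIPP), under which this can be done with any choice of signs. Their main result \cite[Theorem 4.5]{CS} says that a row orthogonal matrix has the SIPP exactly when two manifolds meet transversally at it, and that every super pattern of its sign pattern then allows orthogonality.

Their proof computes tangent and normal spaces from the dimension of the Stiefel manifold. It then places one manifold in a smooth family and invokes a theorem of van der Holst, Lov\'asz and Schrijver \cite{HLS} on the persistence of transversal intersections, which rests on the implicit function theorem. Brennan \textit{et al.}~\cite{Brennan} sharpen the conclusion by the same method. Recent work on other strong properties applies the inverse function theorem directly \cite{FHLS}, \cite{CFGL}, \cite{GHSW}. This is the shortest earlier method known to us. For the SIPP it would consist of passing to an adjoint to show that a derivative is onto, and then quoting the inverse function theorem to solve the nonlinear equations.

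In this paper we solve those equations directly. We prescribe the entries in the zero positions of $Q$ and minimize $\|AA^T-I\|$ plus a squared distance. Either the minimizers are row orthogonal, or their critical point equations converge to the equation $(XQ)\circ Q=O$ with $X\neq O$, which the SIPP forbids. The only analysis needed is that closed bounded sets are compact and that a derivative vanishes at a minimum. The transversality statement is not needed for this, and has a brief proof of its own.

The ingredients come from optimization. Minimizing a penalized function, normalizing the residual and passing to a limit is McShane's proof of the Lagrange multiplier rule \cite{McShane}; see also \cite{BP}. An unsquared norm as penalty is the exact penalization of Eremin and Zangwill; see \cite{Burke}. Variational proofs of general open mapping theorems are also well known \cite{AC}. What we add is the observation that the SIPP, just as it is defined, is the hypothesis such an argument needs, so that the whole proof takes two paragraphs.

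Section 2 fixes notation. In Section 3 we recall the SIPP and prove the theorem of Curtis and Shader. Section 4 reads off the sharper form in \cite{Brennan} from the proof, and Section 5 treats matrix liberation. Results of \cite{CS} are numbered as in the arXiv version.

\section{Preliminaries and Notation}
We work with real matrices and positive integers $m\leq n$. Write $O$ for a zero matrix, $I$ for an identity matrix, $\sym m$ for the space of symmetric matrices of order $m$, and $A\circ B$ for the entrywise product. The members of
\[
\Orth(m,n)=\{Q\in\R^{m\times n}: QQ^T=I\}
\]
are called \defi{row orthogonal}. We use the inner product $\ip{A,B}=\tr(AB^T)$ and its norm $\|A\|$. For $X\in\sym m$ and $A,H\in\R^{m\times n}$ we have $\ip{X,AH^T}=\ip{X,HA^T}=\tr(XAH^T)$, and so
\begin{equation}\label{identity}
\ip{X,\,HA^T+AH^T}=2\ip{XA,H}.
\end{equation}

A \defi{sign pattern} is a matrix with entries in $\{0,1,-1\}$, and $\sgn(A)$ is obtained from $A$ by taking signs entrywise. For an $m\times n$ sign pattern $S=[s_{ij}]$ put
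\begin{align*}
\Q(S)&=\{A\in\R^{m\times n}:\sgn(A)=S\},\\
V(S)&=\{Y\in\R^{m\times n}: y_{ij}=0\text{ whenever }s_{ij}=0\}.
\end{align*}
We say that $S$ \defi{allows orthogonality} when $\Q(S)$ meets $\Orth(m,n)$. A \defi{super pattern} of $S$ is an $m\times n$ sign pattern that agrees with $S$ wherever $S$ is nonzero.

The \defi{tangent space} of a manifold in $\R^{m\times n}$ at a point $Q$ consists of the velocities $\dot\gamma(0)$ of smooth paths $\gamma$ in the manifold with $\gamma(0)=Q$. Its orthogonal complement is the \defi{normal space}. Two manifolds through $Q$ intersect \defi{transversally} there when their normal spaces have only $O$ in common. Differentiating $\gamma(t)\gamma(t)^T=I$ shows that every $B$ tangent to $\Orth(m,n)$ at $Q$ satisfies
\begin{equation}\label{tangent}
BQ^T+QB^T=O.
\end{equation}

\section{The Strong Inner Product Property and Super Patterns}
The following condition was introduced in \cite{CS}.

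\begin{definition}
A matrix $M\in\R^{m\times n}$ of rank $m$ has the \defi{strong inner product property} (SIPP) if there is no nonzero $X\in\sym m$ with $(XM)\circ M=O$.
\end{definition}

The rank condition is automatic on $\Orth(m,n)$. For the transversality statement we need the familiar description of the normal space of $\Orth(m,n)$, which can be obtained without counting dimensions.

\begin{lemma}\label{normal}
The normal space of $\Orth(m,n)$ at $Q$ is $\{XQ: X\in\sym m\}$.
\end{lemma}
\begin{proof}
Each such $XQ$ is normal by (\ref{identity}) and (\ref{tangent}). Conversely, let $N$ be normal. For every skew symmetric $K$ of order $n$ the path $Qe^{tK}$ lies in $\Orth(m,n)$, so $0=\ip{N,QK}=\ip{Q^TN,K}$. Hence $Q^TN$ is symmetric. With $X=QN^T$ we get $XQ=QQ^TN=N$, and then $X^T=NQ^T=XQQ^T=X$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Curtis and Shader \cite{CS}]\label{main}
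Let $Q\in\Orth(m,n)$ and $S=\sgn(Q)$.
\begin{enumerate}
\item[\rm (i)] $Q$ has the SIPP if and only if $\Q(S)$ and $\Orth(m,n)$ intersect transversally at $Q$.
\item[\rm (ii)] If $Q$ has the SIPP, then each super pattern $T$ of $S$ allows orthogonality.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Since $\Q(S)$ is an open subset of $V(S)$, its normal space is $V(S)^\perp=\{N: N\circ Q=O\}$. By Lemma~\ref{normal}, the common normals are the matrices $XQ$ with $X\in\sym m$ and $(XQ)\circ Q=O$. As $XQ=O$ only for $X=O$, this proves (i).

(ii) For $\eps>0$ consider
\[
f_\eps(A)=\|AA^T-I\|+\|A-Q-\eps T\|^2
\]
on the affine space $Q+\eps T+V(S)$. This function is continuous and tends to infinity with $\|A\|$, so it has a minimizer $A_\eps=Q+\eps T+Y_\eps$ with $Y_\eps\in V(S)$. As $\eps\to0$,
\[
\|Y_\eps\|^2\leq f_\eps(A_\eps)\leq f_\eps(Q+\eps T)\longrightarrow\|QQ^T-I\|=0.
\]
Thus $A_\eps\to Q$, while $A_\eps$ equals $\eps T$ in the zero positions of $Q$. Hence $\sgn(A_\eps)=T$ for all small $\eps$.

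We claim that $A_\eps A_\eps^T=I$ for all small $\eps$. If not, then along a sequence $\eps\to0$ we can form the symmetric matrices
\[
X_\eps=\frac{A_\eps A_\eps^T-I}{\|A_\eps A_\eps^T-I\|},
\]
and along a subsequence they converge to some $X\in\sym m$ with $\|X\|=1$. The norm has gradient $Z/\|Z\|$ at any $Z\neq O$, so $f_\eps$ is differentiable at its minimizer. By (\ref{identity}), its derivative in any direction $H\in V(S)$ is
\[
0=\ip{X_\eps,\,HA_\eps^T+A_\eps H^T}+2\ip{Y_\eps,H}=2\ip{X_\eps A_\eps+Y_\eps,\,H}.
\]
In the limit, $\ip{XQ,H}=0$ for all $H\in V(S)$. That is, $(XQ)\circ Q=O$, contrary to the SIPP.
\end{proof}

\section{Consequences of the Proof}
The minimizers $A_\eps$ carry more information than their signs. Their new entries have prescribed values, and they inherit the SIPP.

\begin{corollary}[Brennan \textit{et al.}~\cite{Brennan}]
Let $Q\in\Orth(m,n)$ have the SIPP, let $S=\sgn(Q)$, and let $C\in\R^{m\times n}$ satisfy $C\circ Q=O$. For all $\eps$ close enough to $0$ there is an $M_\eps\in\Q(S)$ such that $M_\eps+\eps C$ is row orthogonal and has the SIPP.
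\end{corollary}
\begin{proof}
Since we may take $M_0=Q$ and replace $C$ by $-C$, it is enough to treat $\eps>0$. In the proof of Theorem~\ref{main}(ii), the assumption that $T$ is a super pattern served only to identify $\sgn(A_\eps)$. With $C$ in place of $T$, that proof gives $Y_\eps\in V(S)$ such that $Y_\eps\to O$ and $A_\eps=Q+\eps C+Y_\eps$ is row orthogonal for small $\eps$. The matrix $M_\eps=Q+Y_\eps$ lies in $\Q(S)$ for small $\eps$.

Suppose that $A_\eps$ fails the SIPP along a sequence $\eps\to0$, and choose $X_\eps\in\sym m$ of norm $1$ with $(X_\eps A_\eps)\circ A_\eps=O$. For small $\eps$ the matrix $A_\eps$ is nonzero wherever $Q$ is, so $(X_\eps A_\eps)\circ Q=O$. A limit point $X$ of the $X_\eps$ has norm $1$ and satisfies $(XQ)\circ Q=O$, a contradiction.
\end{proof}

\begin{observation}
The proof of Theorem~\ref{main}(ii) uses nothing about $I$ except that it equals $QQ^T$. So if $M$ is any matrix with the SIPP, then each super pattern of $\sgn(M)$ is the sign pattern of some $A$ with $AA^T=MM^T$. This extension is pointed out in \cite[Section 4]{CS}.
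\end{observation}

\section{Matrix Liberation}
When $Q$ lacks the SIPP, one may first move it in a tangent direction and then use the newly nonzero entries in the correction as well. This is the content of \cite[Theorem 6.8]{CS}, whose proof there calls on a second result about transversal intersections. Here it is enough to put more weight on the distance term. As in \cite{CS}, $S_{\vec R}$ denotes the pattern obtained by replacing each zero of $S$ with the corresponding entry of $R$.

\begin{theorem}[Curtis and Shader \cite{CS}]
Let $B$ be tangent to $\Orth(m,n)$ at $Q$, and put $S=\sgn(Q)$ and $R=\sgn(B)$. Suppose that no nonzero $X\in\sym m$ satisfies $(XQ)\circ S_{\vec R}=O$. Then each super pattern $T$ of $S_{\vec R}$ allows orthogonality.
\end{theorem}
\begin{proof}
For $0<\eps\leq1$ let $C_\eps=Q+\eps B+\eps^2T$. By (\ref{tangent}), the polynomial $C_\eps C_\eps^T-I$ has no constant or linear term in $\eps$, so its norm is at most $c\eps^2$ for some constant $c$. Let $A_\eps=C_\eps+Y_\eps$ minimize
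\[
\|AA^T-I\|+\eps^{-1}\|A-C_\eps\|^2
\]
on $C_\eps+V(S_{\vec R})$. Comparison with $A=C_\eps$ gives $\|Y_\eps\|^2\leq c\eps^3$. Hence $Y_\eps/\eps\to O$, $A_\eps\to Q$ and $(A_\eps-Q)/\eps\to B$. Also, $A_\eps$ equals $\eps^2T$ in the positions where both $Q$ and $B$ are zero. Therefore $\sgn(A_\eps)=T$ for all small $\eps$.

Suppose that $A_\eps A_\eps^T\neq I$ along a sequence $\eps\to0$. Define $X_\eps$ as in the proof of Theorem~\ref{main}(ii), and pass to a subsequence on which $X_\eps\to X$. Differentiating at the minimizer gives
\[
\ip{X_\eps A_\eps+Y_\eps/\eps,\,H}=0\qquad\text{for all }H\in V(S_{\vec R}).
\]
In the limit $(XQ)\circ S_{\vec R}=O$, where $X$ is symmetric and $\|X\|=1$. This contradicts the hypothesis, so $A_\eps$ is row orthogonal for all small $\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Fiedler}
M.~Fiedler (Ed.), Theory of Graphs and Its Applications (Proc. Sympos. Smolenice, 1963), Publishing House of the Czechoslovak Academy of Sciences, Prague, 1964.

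\bibitem{Waters}
C.~Waters, Sign pattern matrices that allow orthogonality, Linear Algebra Appl. 235 (1996) 1--13.

\bibitem{CS}
B.~A. Curtis, B.~L. Shader, Sign patterns of orthogonal matrices and the strong inner product property, Linear Algebra Appl. 592 (2020) 228--259. arXiv:1907.09982.

\bibitem{HLS}
H.~van der Holst, L.~Lov\'asz, A.~Schrijver, The Colin de Verdi\`ere graph parameter, in: Graph Theory and Combinatorial Biology, Bolyai Soc. Math. Stud. 7, Budapest, 1999, pp. 29--85.

\bibitem{Brennan}
Z.~Brennan, C.~Cox, B.~A. Curtis, E.~Gomez-Leos, K.~P. Hadaway, L.~Hogben, C.~Thompson, Orthogonal realizations of random sign patterns and other applications of the SIPP, Electron. J. Linear Algebra 39 (2023). arXiv:2212.05207.

\bibitem{FHLS}
S.~M. Fallat, H.~T. Hall, J.~C.-H. Lin, B.~L. Shader, The bifurcation lemma for strong properties in the inverse eigenvalue problem of a graph, Linear Algebra Appl. 648 (2022) 70--87. arXiv:2112.11712.

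\bibitem{CFGL}
M.~Catral, S.~Fallat, H.~Gupta, J.~C.-H. Lin, The strong spectral property and the Jacobian method for weighted Laplacian matrices, preprint (2026). arXiv:2602.18999.

\bibitem{GHSW}
H.~Gupta, L.~Hogben, B.~Shader, T.~Wong, The inverse symplectic eigenvalue problem of a graph, preprint (2026). arXiv:2601.11912.

\bibitem{McShane}
E.~J. McShane, The Lagrange multiplier rule, Amer. Math. Monthly 80 (1973) 922--925.

\bibitem{BP}
J.~Brinkhuis, V.~Protasov, A new proof of the Lagrange multiplier rule, Oper. Res. Lett. 44 (2016) 400--402.

\bibitem{Burke}
J.~V. Burke, An exact penalization viewpoint of constrained optimization, SIAM J. Control Optim. 29 (1991) 968--998.

\bibitem{AC}
D.~Az\'e, J.-N. Corvellec, Variational methods in classical open mapping theorems, J. Convex Anal. 13 (2006) 477--488.

\end{thebibliography}

\end{document}
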